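\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\setlist[enumerate]{label={\upshape(\alph*)},leftmargin=2pc}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bv}[1]{\llbracket #1\rrbracket}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\HB}{\mathsf{HB}}
\newcommand{\OEP}{\mathsf{OE}}
\newcommand{\KW}{\mathsf{KW}}
\newcommand{\BPI}{\mathsf{BPI}}

\title[Hahn--Banach and linear orders without ultrafilters]{The Hahn--Banach theorem and linear orders without ultrafilters}
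\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the joint strength of two classical consequences of the Boolean prime ideal theorem: the Hahn--Banach theorem and the order extension principle. We prove that both can hold, together with the Kinna--Wagner selection principle, in a model of $\ZF$ in which every ultrafilter on every set is principal. In particular, the three principles together do not imply the prime ideal theorem. No large cardinals are needed.

The model is obtained by adding a random solution to the linear equations given by a generic cocycle. The main technical result is that in this model, every finitely additive random linear order can be replaced with an actual linear order that respects all comparisons of probability one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

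The \emph{Boolean prime ideal theorem} ($\BPI$) asserts that every nontrivial Boolean algebra has an ultrafilter. It is the form of choice behind compactness arguments, and Halpern and L\'evy \cite{HL} proved that it is strictly weaker than the axiom of choice. A basic problem of set theory without choice is to find out how much of $\BPI$ can be recovered from its applications. The monographs \cite{HR,JechAC} give an account of this subject.

We are concerned with the following principles, over $\ZF$.
\begin{itemize}
\item The \emph{Hahn--Banach theorem} ($\HB$): a linear functional on a subspace of a real vector space that is dominated by a sublinear functional has a dominated linear extension to the whole space.
\item The \emph{order extension principle} ($\OEP$): every partial order extends to a linear order.
\item The \emph{Kinna--Wagner principle} ($\KW$): every set injects into the power set of an ordinal.
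\end{itemize}
The first two follow from $\BPI$, and all three hold in the model of Halpern and L\'evy. Each of $\OEP$ and $\KW$ implies that every set can be linearly ordered.

Taken separately, $\HB$ and $\OEP$ are weaker than $\BPI$. For $\HB$ this is due to Pincus \cite{Pincus}. Using random reals, Pincus and Solovay \cite{PS} showed that $\HB$ does not yield a nonprincipal ultrafilter on $\omega$, even with dependent choice. For $\OEP$ the separation from $\BPI$ is due to Felgner and Truss \cite{FT}. More recently, Fatalini and Serafin \cite{FS} used the methods of \cite{LZ} to linearize certain preorders without adding a nonprincipal ultrafilter on $\omega$.

These results leave the problem whether the principles imply $\BPI$ when they are combined. There is a reason to suspect that they might. By a theorem of Luxemburg \cite{Lux}, $\HB$ provides a finitely additive random solution to every finitely satisfiable propositional theory. All that is missing for $\BPI$ is a way to break ties, and linear orders are the usual device for this. Indeed, Feferman's argument against ultrafilters \cite{Fef} uses a symmetry that exchanges a generic subset of $\omega$ with its complement modulo a finite set, and a linear order of $\mathcal P(\omega)/\mathrm{fin}$ destroys this symmetry. To our knowledge, it was open even whether $\BPI$ follows from $\HB$ and the existence of a linear order on every set.

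Our main result shows that the combination does not give any nonprincipal ultrafilter.

\begin{thm}[Theorems \ref{HB}, \ref{OE}, \ref{KW} and \ref{principal}]\label{main}
If $\ZF$ is consistent, then so is
\[
\ZF+\HB+\OEP+\KW+\text{``every ultrafilter on every set is principal''}.
\]
\end{thm}

In the model $N$ that we construct, $\OEP$ is derived from $\HB$. Thus ties can be broken for linear orders, although not for ultrafilters. We call a function $p\colon Y\times Y\to[0,1]$ a \emph{mixture} if, on each finite subset of $Y$, it gives the probabilities of $y\preceq z$ for some random linear order $\preceq$.

\begin{thm}[Theorem \ref{OE}]
In $N$, for every mixture $p$ there is a linear order $\preceq$ such that $y\preceq z$ whenever $p(y,z)=1$.
\end{thm}

The main tool is a variant of random forcing. It adds a real for each triple from a homogeneous structure, in such a way that the sum of the four reals on the faces of a tetrahedron is an eventually constant sequence prescribed by the structure. An ultrafilter would give a measurable solution to the corresponding equations over $\mathbb Z/2$. This is excluded by a version of Sierpi\'nski's argument \cite{Sier} that ultrafilters are not measurable. On the other hand, the equations have such a high dimension that the interactions between pairs of finite sets remain independent. A counting argument then shows that linear orders cannot depend on these interactions at all.

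Several ingredients have earlier sources. The use of a measure algebra to obtain $\HB$ comes from \cite{PS}, and the passage from least supports to $\KW$ from \cite{HL}. Our fixed point argument is a convex counterpart of Blass' connection between $\BPI$ and Ramsey properties \cite{BlassPI}. Our structure is a higher-dimensional relative of the generic two-graph, and the finite structures in Lemma \ref{averaging} follow the valuation construction of \cite{EHKN,HKN}. The first model in which all ultrafilters are principal is due to Blass \cite{Blass}, and our reduction from arbitrary sets to ordinals is of the same kind as his.

The reader should know the basics of symmetric extensions and measure algebras, as in \cite{JechAC,Jech}.

Section \ref{sec:forcing} constructs the model and proves the independence properties of the forcing. Section \ref{sec:HB} verifies $\HB$. Section \ref{sec:orders} contains the counting argument and deduces $\OEP$ and $\KW$. Section \ref{sec:ultra} shows that all ultrafilters are principal.

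\section{Random forcing over a generic cocycle}\label{sec:forcing}

This section introduces the forcing and its symmetries. The ground model satisfies $V=L$. Apart from the axiom of choice, this is used only in Theorem \ref{principal}.

Let $K={}^\omega2$ be the compact group of binary sequences with addition modulo $2$, and let $H$ be the countable subgroup of eventually constant sequences. A \emph{sorted set} is a set $B$ with a function $B\to\omega$ that assigns a \emph{sort} to each element. We write $[B]^k$ for the set of those $k$-element subsets of $B$ whose elements all have the same sort. The sorts ensure that finitely many parameters always leave a part of the structure untouched.

\subsection{Extending cocycles}

Let $J$ be a subgroup of $K$. For $f\colon[B]^k\to J$, we define $\delta f\colon[B]^{k+1}\to J$ by
\[
\delta f(s)=\sum_{a\in s}f(s\setminus\{a\}).
\]
Then $\delta\delta f=0$. We call $f$ a \emph{cocycle} if $\delta f=0$. The next lemma is standard.

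\begin{lemma}\label{cone}
Suppose that $k\geq2$ and $f\colon[B]^k\to J$ is a cocycle.
\begin{enumerate}
\item There is some $e\colon[B]^{k-1}\to J$ with $\delta e=f$.
\item $f$ extends to a $J$-valued cocycle on any larger sorted set.
\item If $k\geq3$ and $C\subseteq B$, then every $J$-valued solution of $\delta e=f$ on $C$ extends to one on $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), we treat each sort separately and fix an element $a$ of this sort. Let $e(t)=f(t\cup\{a\})$ if $a\notin t$, and $e(t)=0$ otherwise. If $a\in s$, then $\delta e(s)=e(s\setminus\{a\})=f(s)$. If $a\notin s$, then $\delta e(s)+f(s)=\delta f(s\cup\{a\})=0$.

For (b), extend $e$ by zero and apply $\delta$. For (c), note that the given solution differs on $C$ from the solution in (a) by a cocycle, and extend this cocycle by (b).
\end{proof}

A \emph{$\Delta$-system with root $E$} is a finite sequence of finite sorted sets $B_i\supseteq E$ with $B_i\cap B_j=E$ for $i\neq j$. Given a graph on the indices, the \emph{cells} are the sets $B_i$ and the sets $B_i\cup B_j$ for edges $\{i,j\}$. The following lemma is the reason for attaching random reals to triples.

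\begin{lemma}\label{gluing}
Suppose that a $\Delta$-system and a graph on its indices are given, and that $k\geq3$. Suppose that $f$ is a $J$-valued function on the union of the sets $[C]^k$ for cells $C$, and that $f$ is a cocycle on each cell. Then $f$ extends to a $J$-valued cocycle on $[\bigcup_iB_i]^k$.
\end{lemma}
\begin{proof}
We can assume that there is only one sort. It suffices to find a function $e$ on the union of the sets $[C]^{k-1}$ with $\delta e=f$ on each cell, since we can then extend $e$ by zero and apply $\delta$. If the root has an element $a$, the formula in the proof of Lemma \ref{cone}(a) defines such a function.

Suppose that the root is empty. Choose solutions $e_i$ on $B_i$, and $e_{ij}$ on $B_i\cup B_j$ for each edge. Fix an edge. Then $e_{ij}+e_i$ is a cocycle on $[B_i]^{k-1}$, so it equals $\delta d_i$ for some $d_i\colon[B_i]^{k-2}\to J$. We obtain $d_j$ in the same way. Since $k-2\geq1$, the domains of $d_i$ and $d_j$ are disjoint. Let $d$ be a common extension to $[B_i\cup B_j]^{k-2}$. After replacing $e_{ij}$ with $e_{ij}+\delta d$, it extends both $e_i$ and $e_j$.

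The intersection of two different cells is empty or one of the sets $B_i$. Hence the union of all $e_i$ and $e_{ij}$ is a function, and it is as required.
\end{proof}

\subsection{The measure algebra}

A \emph{structure} is a sorted set $B$ with a cocycle $c\colon[B]^4\to H$. Embeddings preserve the sorts and the cocycle. There are countably many finite structures up to isomorphism, and they have disjoint amalgamation by Lemma \ref{gluing} for a graph without edges. Let $(A,c)$ be their Fra\"iss\'e limit and $\Gamma$ its automorphism group. We write $\Gamma_E$ for the pointwise stabilizer of $E\subseteq A$.

Every isomorphism between finite substructures of $A$ extends to an element of $\Gamma$. Every finite structure that extends a finite $E\subseteq A$ embeds into $A$ over $E$. With disjoint amalgamation, this implies that for finite $S,T\subseteq A$ and $E\subseteq S\cap T$, there is some $\gamma\in\Gamma_E$ with $\gamma S\cap T=E$.

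\begin{definition}
For $S\subseteq A$, let $X_S$ be the set of pairs $x=(r,R)$ such that
\[
r\colon S\to K,\qquad R\colon[S]^3\to K,\qquad \delta R=c\res[S]^4.
\]
\end{definition}

By Lemma \ref{cone}(a), $X_S$ is a coset of a compact metrizable abelian group. It therefore carries a unique translation invariant Borel probability measure $\mu_S$. Continuous affine surjections between such cosets preserve these measures. By Lemma \ref{cone}(c), this applies to the restriction maps $x\mapsto x\res S$.

Let $(X,\mu)=(X_A,\mu_A)$ and let $\BB$ be its measure algebra. We write $\BB_S$ for the complete subalgebra generated by $x\res S$, and $\EE_S$ for the conditional expectation with respect to it. Elements of $\BB$ are identified with their indicator functions, and equations between measurable functions are meant almost everywhere.

The group $\Gamma$ acts on $X$ by $\gamma(r,R)=(r\circ\gamma^{-1},R\circ\gamma^{-1})$ and preserves $\mu$. It acts on measurable functions by $(\gamma f)(x)=f(\gamma^{-1}x)$, and $\gamma\BB_S=\BB_{\gamma S}$.

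\begin{lemma}\label{independence}
Suppose that the sets $B_i\subseteq A$ form a $\Delta$-system with root $E$, that a graph on the indices is given, and that $x$ has distribution $\mu$.
\begin{enumerate}
\item Given $x\res E$, the restrictions $x\res B_i$ are independent.
\item Given all $x\res B_i$, the restrictions $x\res(B_i\cup B_j)$ for edges $\{i,j\}$ are independent. The conditional distribution of $x\res(B_i\cup B_j)$ depends only on $x\res B_i$ and $x\res B_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be the coset of all families that consist of a point $x_E\in X_E$, extensions $x_i\in X_{B_i}$ of $x_E$, and common extensions $x_{ij}\in X_{B_i\cup B_j}$ of $x_i$ and $x_j$ for the edges. The restriction map $X\to Z$ is onto. To see this, subtract a fixed element of $X$ from a given family, and extend the resulting cocycle by Lemmas \ref{gluing} and \ref{cone}(b). Hence this map sends $\mu$ to the invariant measure on $Z$.

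Now choose first $x_E$, then independently the $x_i$, and then independently the $x_{ij}$. In each case, use the invariant measure on the coset of all choices compatible with the previous ones. These cosets are nonempty, again by Lemmas \ref{cone} and \ref{gluing}. The resulting measure on $Z$ is translation invariant, so it is the invariant measure. It satisfies (a) and (b) by construction.
\end{proof}

In particular, if $S$ and $T$ are finite and $f$ is bounded and $\BB_S$-measurable, then
\begin{equation}\label{commute}
\EE_Tf=\EE_{S\cap T}f.
\end{equation}

\begin{lemma}\label{zeroone}
Suppose that $S\subseteq A$ is finite. A bounded measurable function $f$ is fixed by $\Gamma_S$ if and only if it is $\BB_S$-measurable.
\end{lemma}
\begin{proof}
The backward direction is clear. Suppose that $f$ is fixed by $\Gamma_S$ and $\epsilon>0$. Choose a finite $T\supseteq S$ with $\|f-\EE_Tf\|_2<\epsilon$, and some $\gamma\in\Gamma_S$ with $\gamma T\cap T=S$. Then also $\|f-\EE_{\gamma T}f\|_2<\epsilon$. By \eqref{commute}, $\EE_Sf=\EE_T\EE_{\gamma T}f$, and so $\|f-\EE_Sf\|_2<2\epsilon$.
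\end{proof}

\subsection{The symmetric extension}

The action of $\Gamma$ extends to the Boolean-valued universe $V^{\BB}$. A finite set $S\subseteq A$ is a \emph{support} of a name if $\Gamma_S$ fixes this name. A name is \emph{hereditarily symmetric} if it has a support and all names in its domain are hereditarily symmetric. Let $G$ be $\BB$-generic over $V$. The interpretations $\tau^G$ of the hereditarily symmetric names form a model $N$ of $\ZF$ with $V\subseteq N\subseteq V[G]$. We say that an element of $N$ has support $S$ if it has a hereditarily symmetric name with support $S$.

All Boolean values are computed in $V^{\BB}$. By Lemma \ref{zeroone}, $\bv{\varphi(\tau_0,\dots,\tau_n)}\in\BB_S$ if $S$ is a support of each $\tau_i$.

We use the usual correspondence between measurable functions on $X$ and canonical names for reals. It respects the action of $\Gamma$, and the Boolean value of a Borel relation between such names is the set where the relation holds between the functions. In particular, the coordinates of $X$ give reals $r_a\in N$ for $a\in A$ and $R_t\in N$ for $t\in[A]^3$, with supports $\{a\}$ and $t$. The $r_a$ are pairwise distinct, and
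\[
\mathbf A=\{r_a\mid a\in A\}\in N.
\]
For a tuple $\bar a$ from $A$, let $r_{\bar a}$ be the corresponding tuple of reals.

For an ordinal $\lambda$, let $D$ be the set of hereditarily symmetric names in the level $V^{\BB}_\lambda$, and let $Y=\{\tau^G\mid\tau\in D\}$. The name $\dot Y=D\times\{1\}$ has empty support. Every set in $N$ is a subset of $Y$ for some $\lambda$. We fix an arbitrary $\lambda$ and keep the notation $D$, $Y$ from now on.

\begin{definition}
A family $f=\langle f_\tau\mid\tau\in D\rangle$ of measurable functions $X\to[0,1]$ is \emph{extensional} if $f_\sigma=f_\tau$ on $\bv{\sigma=\tau}$ for all $\sigma,\tau\in D$. The group $\Gamma$ acts on such families by $(\gamma f)_{\gamma\tau}=\gamma(f_\tau)$.
\end{definition}

An extensional family defines a function $Y\to[0,1]$ in $V[G]$. Its canonical name $\dot f$ pairs each $\tau\in D$ with the name for the real given by $f_\tau$.

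\begin{lemma}\label{functions}
Suppose that $E\subseteq A$ is finite and $f$ is an extensional family fixed by $\Gamma_E$. Then $\dot f$ is hereditarily symmetric with support $E$.
\end{lemma}
\begin{proof}
The name $\gamma\dot f$ is the canonical name of $\gamma f$, so $E$ is a support of $\dot f$. If $S$ is a support of $\tau$, then $\Gamma_{E\cup S}$ fixes $f_\tau$. Hence the names in the domain of $\dot f$ are hereditarily symmetric.
\end{proof}

\section{The Hahn--Banach theorem}\label{sec:HB}

We obtain measures in $N$ by averaging names for ultrafilters in $V[G]$. For this we need a form of amenability for the groups $\Gamma_F$.

\subsection{Averaging over embeddings}

\begin{lemma}\label{averaging}
Suppose that $F\subseteq S\subseteq A$ and $\Sigma\subseteq\Gamma_F$ are finite. There is a random element $\gamma$ of $\Gamma_F$, taking finitely many values, such that $\gamma\alpha\res S$ has the same distribution as $\gamma\res S$ for every $\alpha\in\Sigma$.
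\end{lemma}
\begin{proof}
Let $B=S\cup\bigcup_{\alpha\in\Sigma}\alpha S$, and let $J$ be the finite group generated by the values of $c$ on $[B]^4$. Let $W$ be the set of pairs $(i,\chi)$ with $i\in B$ and $\chi\colon[B]^2\to J$, where $(i,\chi)$ has the sort of $i$. We define $g\colon[W]^3\to J$ by
\[
g(\{(i,\chi),(j,\chi'),(k,\chi'')\})=\chi(\{j,k\})+\chi'(\{i,k\})+\chi''(\{i,j\})
\]
if $i,j,k$ are distinct, and let the value be $0$ otherwise. Then $(W,\delta g)$ is a finite structure, and we identify it with a substructure of $A$. For $C\subseteq B$, let $\Emb(C)$ be the set of embeddings $a\mapsto(\iota(a),\chi_a)$ of $C$ into $W$ for which $\iota$ is injective.

\begin{claim}
The number of extensions of $e\in\Emb(C)$ to an element of $\Emb(B)$ is positive and does not depend on $e$.
\end{claim}
\begin{proof}
The number of extensions of $\iota$ to a sort-preserving permutation of $B$ is positive and independent of $e$. Fix one. Each choice of the functions $\chi_a$ for $a\in B\setminus C$ determines a function $g'\colon[B]^3\to J$ by
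\[
g'(t)=\sum_{a\in t}\chi_a(\iota[t\setminus\{a\}]),
\]
and the choice defines an embedding if and only if $\delta g'=c\res[B]^4$.

The restriction of $g'$ to $[C]^3$ is determined by $e$ and solves this equation on $C$. By Lemma \ref{cone}(c), it extends to a solution on $B$. The number of such extensions is the number of $J$-valued cocycles on $[B]^3$ that vanish on $[C]^3$.

Each unknown value $\chi_a(s)$ occurs in at most one of the above sums, and the sum for any $t\not\subseteq C$ contains at least one unknown. Hence each extension $g'$ arises from exactly $|J|^{u-v}$ choices, where $u$ is the number of unknowns and $v=|[B]^3\setminus[C]^3|$.
\end{proof}

The case $C=\emptyset$ shows that $\Emb(B)$ is nonempty. Let $e$ be uniformly distributed on $\Emb(B)$. By the claim, $e\res C$ is uniformly distributed on $\Emb(C)$ for every $C\subseteq B$. Composition with $\alpha\in\Sigma$ is a bijection from $\Emb(\alpha S)$ to $\Emb(S)$. Thus $e\alpha\res S$ and $e\res S$ have the same distribution.

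Fix extensions $\gamma_e\in\Gamma$ of all $e\in\Emb(B)$ and $\beta_d\in\Gamma$ of all $d\in\Emb(F)$. Let $\gamma=\beta_{e\res F}^{-1}\gamma_e\in\Gamma_F$. Since each $\alpha\in\Sigma$ fixes $F$ pointwise, the map $e'\mapsto\beta_{e'\res F}^{-1}e'$ sends $e\alpha\res S$ to $\gamma\alpha\res S$. It also sends $e\res S$ to $\gamma\res S$, so $\gamma$ is as required.
\end{proof}

\subsection{Measures on Boolean algebras}

We equip $L^\infty(\mu)^D$ with the product of the weak$^*$ topologies. The extensional families form a compact convex subset, and each element of $\Gamma$ acts on it by an affine homeomorphism.

\begin{lemma}\label{fixedpoint}
Suppose that $F\subseteq A$ is finite and $\mathcal C$ is a nonempty closed convex set of extensional families that is invariant under $\Gamma_F$. Then some element of $\mathcal C$ is fixed by $\Gamma_F$.
\end{lemma}
\begin{proof}
Consider the functionals $\ell(f)=\int f_\tau h\,d\mu$, where $h$ is bounded and $\BB_S$-measurable for some support $S\supseteq F$ of $\tau$. They are continuous and separate the points of $\mathcal C$. For $\beta\in\Gamma_S$ we have $\ell(\beta f)=\ell(f)$. Hence for fixed $f$, the value $\ell(\gamma^{-1}f)$ depends only on $\gamma\res S$.

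Suppose that finitely many such functionals and a finite $\Sigma\subseteq\Gamma_F$ are given. Choose one set $S$ that works for all these functionals, and let $\gamma$ be as in Lemma \ref{averaging}. Take any $f\in\mathcal C$ and let $f'\in\mathcal C$ be the expected value of $\gamma^{-1}f$. Then $\alpha^{-1}f'$ is the expected value of $(\gamma\alpha)^{-1}f$. Therefore $\ell(\alpha^{-1}f')=\ell(f')$ for all given $\ell$ and all $\alpha\in\Sigma$. By compactness, some element of $\mathcal C$ satisfies these equations for all $\ell$ and all $\alpha\in\Gamma_F$.
\end{proof}

\begin{thm}\label{HB}
$\HB$ holds in $N$.
\end{thm}
\begin{proof}
In $\ZF$, $\HB$ is equivalent to the statement that every Boolean algebra with $0\neq1$ carries a finitely additive probability measure \cite{Lux}. Suppose that $\mathcal A\in N$ is such an algebra. We can assume that its underlying set is contained in $Y$. Let $\dot{\mathcal A}$ be a name for it with support $F$, and let $b\in G\cap\BB_F$ be the Boolean value of the statement that $\dot{\mathcal A}$ is a nontrivial Boolean algebra on a subset of $\dot Y$.

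Let $\mathcal C$ be the set of extensional families $f$ such that for all $\rho,\sigma,\tau\in D$,
\begin{align*}
f_\tau&=1&&\text{on }b\wedge\bv{\tau\text{ is the unit of }\dot{\mathcal A}},\\
f_\rho&=f_\sigma+f_\tau&&\text{on }b\wedge\bv{\sigma,\tau\text{ are disjoint in }\dot{\mathcal A}\text{ and have join }\rho}.
\end{align*}
This set is closed, convex and invariant under $\Gamma_F$. Since choice holds in $V^{\BB}$, there is a name $\dot U$ that $b$ forces to be an ultrafilter of $\dot{\mathcal A}$. Then $f_\tau=\bv{\tau\in\dot U}$ defines an element of $\mathcal C$. By Lemmas \ref{fixedpoint} and \ref{functions}, some element of $\mathcal C$ defines a function in $N$. Its restriction to $\mathcal A$ is the required measure.
\end{proof}

\section{Linear orders}\label{sec:orders}

We now turn random linear orders into actual ones. The Kinna--Wagner principle will follow from a special case of this construction.

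\subsection{Mixtures of linear orders}

All orders are taken to be reflexive.

\begin{definition}
A function $p\colon Z\times Z\to[0,1]$ is a \emph{mixture} on $Z$ if for every finite $Z_0\subseteq Z$, there is a probability distribution on the linear orders $\preceq$ of $Z_0$ such that $p(y,z)$ is the probability of $y\preceq z$ for all $y,z\in Z_0$.
\end{definition}

A mixture satisfies $p(y,y)=1$, and $p(y,z)+p(z,y)=1$ for $y\neq z$. If $p(y,z)=1$, then $p(y',y)\leq p(y',z)$ for all $y'$. The uniform distributions give the mixture $p_0$ with $p_0(y,z)=\frac12$ for $y\neq z$.

A mixture on a subset $Z$ of $Y$ extends to $Y$: use $p_0$ on $Y\setminus Z$ and place this set above $Z$. So it suffices to consider mixtures on $Y$.

\begin{lemma}\label{mixtures exist}
Assume $\ZF+\HB$. For every partial order $\leq$, there is a mixture $p$ on its underlying set with $p(y,z)=1$ whenever $y\leq z$.
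\end{lemma}
\begin{proof}
Consider the Boolean algebra with generators $[y\preceq z]$ and relations that express that $\preceq$ is a linear extension of $\leq$. It is nontrivial, since finite partial orders have linear extensions. Take a finitely additive probability measure on it and let $p(y,z)$ be the measure of $[y\preceq z]$. The elements that describe the linear orders of a given finite set form a partition of unity, so $p$ is a mixture.
\end{proof}

We fix a mixture $p\in N$ on $Y$, and a name $\dot p$ for it with support $F$. We can assume that $\dot p$ is forced by $1$ to be a mixture on $\dot Y$, by replacing it with $p_0$ where it is not. For $\zeta,\tau\in D$, let $p(\zeta,\tau)$ be the measurable function that corresponds to the real $\dot p(\zeta,\tau)$. Then $\gamma(p(\zeta,\tau))=p(\gamma\zeta,\gamma\tau)$ for $\gamma\in\Gamma_F$.

If $S,T\supseteq F$ are supports of $\zeta$ and $\tau$, then $p(\zeta,\tau)$ is a function of $x\res(S\cup T)$ by Lemma \ref{zeroone}. The next lemma shows that it depends neither on the random reals nor on the values of $c$ that connect $S$ with $T$.

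\begin{lemma}\label{key}
Suppose that $S$ and $T$ are supports of $\zeta\in D$ and $\tau\in D$, respectively, and $F\subseteq E=S\cap T$. There is a Borel function $\pi\colon X_S\times X_T\to[0,1]$ such that for every $\gamma\in\Gamma_E$ with $\gamma S\cap T=E$ and almost every $x$,
\[
p(\gamma\zeta,\tau)(x)=\pi\big((\gamma^{-1}x)\res S,\ x\res T\big).
\]
\end{lemma}
\begin{proof}
For each such $\gamma$, the points $(\gamma^{-1}x)\res S$ and $x\res T$ have distributions $\mu_S$ and $\mu_T$. They both extend $x\res E$, and they are independent given $x\res E$ by Lemma \ref{independence}(a). Hence their joint distribution $\nu$ does not depend on $\gamma$. Since the case $\gamma=\mathrm{id}$ determines $\pi$ up to a $\nu$-null set, it suffices to find a common function $\pi$ for any two such elements $\gamma_0,\gamma_1$.

For $k\in\{0,1\}$, let $P_k(u,v)$ be the conditional distribution of $p(\gamma_k\zeta,\tau)$ given $(\gamma_k^{-1}x)\res S=u$ and $x\res T=v$. Let $P=\frac12(P_0+P_1)$. Let $\pi(u,v)$ be the mean of $P(u,v)$, and let $s$ be the integral of its variance with respect to $\nu$. It remains to show that $s=0$. Fix $n\geq1$.

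\begin{claim}\label{patterns}
For every binary matrix $(k_{ij})_{i,j<n}$, there are $\alpha_i,\beta_j,\eta_{ij}\in\Gamma_E$ such that the $2n$ sets $\alpha_iS$ and $\beta_jT$ form a $\Delta$-system with root $E$, and
\[
\eta_{ij}\gamma_{k_{ij}}\res S=\alpha_i\res S,\qquad \eta_{ij}\res T=\beta_j\res T.
\]
\end{claim}
\begin{proof}
Take $n$ copies of $S$ and $n$ copies of $T$ that form a $\Delta$-system with root $E$. Give the union of the $i$th copy of $S$ and the $j$th copy of $T$ the structure of $\gamma_{k_{ij}}S\cup T$. By Lemma \ref{gluing} for the complete bipartite graph, these structures extend to a structure on the union of all copies. Embed it into $A$ over $E$, and extend the resulting finite isomorphisms to elements of $\Gamma$.
\end{proof}

Fix such elements for each matrix. Now choose the matrix uniformly at random, and independently choose $x$ according to $\mu$. Let
\[
u_i=(\alpha_i^{-1}x)\res S,\qquad v_j=(\beta_j^{-1}x)\res T,\qquad p_{ij}=p(\alpha_i\zeta,\beta_j\tau)(x).
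\]

\begin{claim}\label{noise}
Given all $u_i$ and $v_j$, the random variables $p_{ij}$ are independent with distributions $P(u_i,v_j)$.
\end{claim}
\begin{proof}
First fix the matrix. Then $p_{ij}$ is a function of $x\res(\alpha_iS\cup\beta_jT)$. For $x'=\eta_{ij}^{-1}x$ and $k=k_{ij}$, Claim \ref{patterns} gives
\[
p_{ij}=p(\gamma_k\zeta,\tau)(x'),\qquad u_i=(\gamma_k^{-1}x')\res S,\qquad v_j=x'\res T.
\]
By Lemma \ref{independence}(b), the $p_{ij}$ are therefore conditionally independent with distributions $P_{k_{ij}}(u_i,v_j)$.

By Lemma \ref{independence}(a), the joint distribution of all $u_i$ and $v_j$ is the same for all matrices. Thus, given all $u_i$ and $v_j$, the entries $k_{ij}$ are still independent fair bits. Averaging over them proves the claim.
\end{proof}

Let $\epsilon_{ij}=p_{ij}-\pi(u_i,v_j)$. By Claim \ref{noise}, these variables are conditionally independent with conditional mean $0$ and absolute value at most $1$, and
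\[
\EE\sum_{i,j}\epsilon_{ij}p_{ij}=n^2s.
\]

Let $\mathcal M$ be the set of binary matrices $(m_{ij})$ for which there are $f,g\colon n\to2n$ such that $m_{ij}=1$ if and only if $f(i)\leq g(j)$. Then $|\mathcal M|\leq(2n)^{2n}$. Since $\dot p$ is forced to be a mixture, $(p_{ij})$ is almost surely in the convex hull of $\mathcal M$.

A random variable $\epsilon$ with mean $0$ and $|\epsilon|\leq1$ satisfies $\EE e^{s\epsilon}\leq\cosh s\leq e^{s^2/2}$. We apply this conditionally to each $\epsilon_{ij}m_{ij}$. With Jensen's inequality, we obtain the usual bound for a maximum of finitely many sums:
\[
e^{n^2s^2}\leq\EE\exp\Big(s\sum_{i,j}\epsilon_{ij}p_{ij}\Big)
\leq\sum_{m\in\mathcal M}\EE\exp\Big(s\sum_{i,j}\epsilon_{ij}m_{ij}\Big)
\leq(2n)^{2n}e^{n^2s^2/2}.
\]
Hence $s^2\leq4\log(2n)/n$. Since $n$ was arbitrary, $s=0$.
\end{proof}

\subsection{Extending partial orders}

We assign scores to an element of $Y$ by comparing it with fresh random copies of other elements. The linear order will be the lexicographic order of these scores.

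\begin{definition}\label{tests}
A \emph{test} is a tuple $\theta=(\zeta,S,E,w)$, where $S$ is a support of $\zeta\in D$, $F\subseteq E\subseteq S$ and $w\in\BB_S$. We call $E$ its \emph{base}. For $\tau\in D$, choose a support $T\supseteq E$ of $\tau$ and some $\gamma\in\Gamma_E$ with $\gamma S\cap T=E$, and let
\[
\Lambda^\theta_\tau=\EE_T\big(\gamma w\cdot p(\gamma\zeta,\tau)\big).
\]
\end{definition}

The group $\Gamma_F$ acts on tests coordinatewise.

\begin{lemma}\label{well-defined}
Suppose that $\theta$ is a test with base $E$. Then $\Lambda^\theta_\tau$ does not depend on the choice of $T$ and $\gamma$, and the family $\Lambda^\theta$ is extensional. Moreover, $\alpha\Lambda^\theta=\Lambda^{\alpha\theta}$ for $\alpha\in\Gamma_F$, and $\Lambda^{\alpha\theta}=\Lambda^\theta$ for $\alpha\in\Gamma_E$.
\end{lemma}
\begin{proof}
Fix $T$ and suppose that $\gamma,\gamma'$ are two choices. Apply Lemma \ref{key} to $\gamma\zeta$ and $\tau$, with the automorphisms $\mathrm{id}$ and $\gamma'\gamma^{-1}$. By Lemma \ref{independence}(a), both choices give the integral of $(\gamma w)(u)\,\pi(u,x\res T)$, where $u$ has distribution $\mu_{\gamma S}$ conditioned on $u\res E=x\res E$.

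Suppose that $T\subseteq T'$, and choose $\gamma$ with $\gamma S\cap T'=E$. The function $\gamma w\cdot p(\gamma\zeta,\tau)$ is $\BB_{\gamma S\cup T}$-measurable, and $(\gamma S\cup T)\cap T'=T$. So $T$ and $T'$ give the same result by \eqref{commute}.

For extensionality, use the same $T$ and $\gamma$ for two names $\sigma,\tau$. The two integrands agree on $\bv{\sigma=\tau}$, which is in $\BB_T$. The equation $\alpha\Lambda^\theta=\Lambda^{\alpha\theta}$ follows by applying $\alpha$ to the definition. Finally, if $\alpha\in\Gamma_E$, then the choice $\gamma\alpha^{-1}$ for $\alpha\theta$ gives the same expression as the choice $\gamma$ for $\theta$.
\end{proof}

By Lemma \ref{functions}, $\Lambda^\theta$ defines a function $Y\to[0,1]$ in $N$ with support $E$. We write $\theta(y)$ for its value at $y$, and say that $\theta$ \emph{separates} $y$ and $z$ if $\theta(y)\neq\theta(z)$.

\begin{lemma}\label{scores}
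Suppose that $\sigma,\tau\in D$ have a common support $T\supseteq F$. Let $y=\sigma^G$ and $z=\tau^G$.
\begin{enumerate}
\item If $p(y,z)=1$, then $\theta(y)\leq\theta(z)$ for all tests $\theta$.
\item If $y\neq z$, then some test separates $y$ and $z$.
\item If a test with base $E$ separates $y$ and $z$, then so does a test with base $E\cap T$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), enlarge $T$ to contain the base of $\theta$, and use the same $\gamma$ for both names. We have $p(\gamma\zeta,\sigma)\leq p(\gamma\zeta,\tau)$ on $\bv{\dot p(\sigma,\tau)=1}$, and this condition is in $G\cap\BB_T$.

For (b), we have $p(y,z)+p(z,y)=1$, so we can assume by symmetry that $p(y,z)<1$. The test $\theta=(\sigma,T,T,1)$ satisfies $\theta(y)=p(y,y)=1$ and $\theta(z)=p(y,z)$.

For (c), let $\theta=(\zeta,S,E,w)$ be the given test. By Lemma \ref{well-defined}, we can move it by an element of $\Gamma_E$ and assume that $S\cap(T\cup E)=E$. Then $S\cap T=E\cap T$. Let
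\[
g=w\cdot\big(p(\zeta,\sigma)-p(\zeta,\tau)\big),
\]
so that $\Lambda^\theta_\sigma-\Lambda^\theta_\tau=\EE_{T\cup E}\,g$. For $w'\in\BB_S$, the corresponding difference for the test $(\zeta,S,E\cap T,w\wedge w')$ is $\EE_T(w'g)$.

Suppose that none of these tests separates $y$ and $z$. By genericity, $G$ contains
\[
b=\bigwedge_{w'\in\BB_S}\{\EE_T(w'g)=0\}\in\BB_T.
\]
The integral of $bg$ over $w'\wedge b'$ vanishes for all $w'\in\BB_S$ and $b'\in\BB_T$. By Lemma \ref{key}, $bg$ is measurable with respect to the $\sigma$-algebra generated by these sets. Hence $bg=0$, and $\EE_{T\cup E}\,g=0$ on $b$. This contradicts $\theta(y)\neq\theta(z)$.
\end{proof}

\begin{thm}\label{OE}
Suppose that $p\in N$ is a mixture on $Y$ with support $F$. There is a linear order $\preceq$ of $Y$ in $N$, with support $F$, such that $y\preceq z$ whenever $p(y,z)=1$. In particular, $\OEP$ holds in $N$.
\end{thm}
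\begin{proof}
In $V$, consider the pairs $(\theta,\bar e)$, where $\theta$ is a test and $\bar e$ enumerates its base without repetitions. List their $\Gamma_F$-orbits as $\langle O_\xi\mid\xi<\kappa\rangle$, so that the length of $\bar e$ is nondecreasing in $\xi$.

For $(\theta,\bar e)\in O_\xi$, let $h_{\xi,r_{\bar e}}$ be the function $y\mapsto\theta(y)$. This is well-defined by Lemma \ref{well-defined}, since two pairs in $O_\xi$ with the same $\bar e$ differ by an automorphism that fixes the base pointwise. The names for the triples $(\check\xi,\dot r_{\bar e},\dot\Lambda^\theta)$ are hereditarily symmetric and are permuted by $\Gamma_F$. Hence the resulting family $\langle h_i\mid i\in I\rangle$, with $I\subseteq\kappa\times\mathbf A^{<\omega}$, is in $N$ and has support $F$. We order $I$ first by the ordinal and then lexicographically by the tuple of reals.

\begin{claim}
If $y,z\in Y$ are distinct, there is a least $i\in I$ with $h_i(y)\neq h_i(z)$.
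\end{claim}
\begin{proof}
Choose names for $y$ and $z$ in $D$ with a common support $T\supseteq F$. By Lemma \ref{scores}(b), there is a least $\xi$ such that a test from $O_\xi$ separates $y$ and $z$. The base of each such test is contained in $T$, since otherwise Lemma \ref{scores}(c) gives a separating test in an earlier orbit. So only finitely many indices with first coordinate $\xi$ have to be considered.
\end{proof}

Let $y\prec z$ if $h_i(y)<h_i(z)$ for this least $i$. Suppose that $y\prec z$ and $z\prec z'$, with first differences at $i$ and $j$. Then the first difference between $y$ and $z'$ is at $\min(i,j)$, and it shows that $y\prec z'$. Thus $\preceq$ is a linear order. It has support $F$, since it is definable from $\langle h_i\mid i\in I\rangle$. By Lemma \ref{scores}(a), $p(y,z)=1$ implies $y\preceq z$.

Now $\OEP$ follows from Theorem \ref{HB} and Lemma \ref{mixtures exist}.
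\end{proof}

\subsection{Least supports}

We apply the previous results to the mixture $p_0$, with $F=\emptyset$. By Theorem \ref{OE}, we can fix a linear order $\preceq$ of $Y$ with empty support.

\begin{lemma}\label{intersection}
Suppose that $\sigma,\tau\in D$ have supports $S$ and $T$, respectively, and $\sigma^G=\tau^G=y$. Then $y$ has a name in $D$ with support $E=S\cap T$.
\end{lemma}
\begin{proof}
Consider the test $\theta=(\sigma,S,E,1)$ and the function $q(z)=2\theta(z)-1$, which has support $E$. Since $2p_0-1$ is the indicator function of equality, the real $q(\rho^G)$ is given by $\EE_{T'}\bv{\gamma\sigma=\rho}$, where $T'$ and $\gamma$ are chosen for $\rho$ as in Definition \ref{tests}. In particular, $q\geq0$.

Suppose that $\rho_0^G,\dots,\rho_m^G$ are distinct, and use the same $T'$ and $\gamma$ for all $\rho_i$. The Boolean value of the statement that the $\rho_i$ are distinct is in $G\cap\BB_{T'}$, and below it the conditions $\bv{\gamma\sigma=\rho_i}$ are disjoint. Hence $\sum_iq(\rho_i^G)\leq1$.

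Moreover, $q(y)$ is given by $\EE_T\bv{\sigma=\tau}$, which is positive almost everywhere on $\bv{\sigma=\tau}$. So $q(y)>0$. It follows that for some $k,n\geq1$, the set $\{z\in Y\mid q(z)>\frac1n\}$ is finite and $y$ is its $k$th element with respect to $\preceq$.

Let $\dot q$ and $\dot\preceq$ be names with support $E$. Let $\rho$ be the name with domain $\bigcup_{\gamma\in\Gamma_E}\mathrm{dom}(\gamma\sigma)$ and values
\[
\rho(\eta)=\bv{\eta\text{ belongs to the $k$th element of }\{z\in\dot Y\mid\dot q(z)>\tfrac1n\}\text{ with respect to }\dot\preceq}.
\]
Then $\rho$ has support $E$. It is in $D$, since automorphisms preserve the levels of $V^{\BB}$. Every element of $y$ has a name in $\mathrm{dom}(\sigma)$, so $\rho^G=y$.
\end{proof}

\begin{thm}\label{KW}
In $N$, every set injects into $\kappa\times\mathbf A^{<\omega}$ for some ordinal $\kappa$. In particular, $\KW$ holds in $N$.
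\end{thm}
\begin{proof}
It suffices to treat $Y$. In $V$, consider the pairs $(\tau,\bar a)$, where $\tau\in D$ and $\bar a$ enumerates a support of $\tau$ without repetitions. List their $\Gamma$-orbits as $\langle O_\xi\mid\xi<\kappa\rangle$, and let
\[
g_\xi=\{(r_{\bar a},\tau^G)\mid(\tau,\bar a)\in O_\xi\}.
\]
Each $g_\xi$ is a function, and $\langle g_\xi\mid\xi<\kappa\rangle$ is in $N$, since its canonical name is fixed by $\Gamma$.

Suppose that $y\in Y$. By Lemma \ref{intersection}, there is a least set $S$ that is a support of some name for $y$ in $D$. Consider the tuples $s$ with $g_\xi(s)=y$ for some $\xi$. Those of minimal length are the finitely many enumerations of $\{r_a\mid a\in S\}$. Let $s_y$ be the lexicographically least of them, and let $\xi_y$ be least with $g_{\xi_y}(s_y)=y$. Then $y\mapsto(\xi_y,s_y)$ is an injection defined in $N$.

A finite sequence of reals is coded by a nonempty subset of $\omega$. Hence $\kappa\times\mathbf A^{<\omega}$ injects into $\mathcal P(\kappa\times\omega)$, and $\KW$ follows.
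\end{proof}

\begin{remark}\label{Dedekind}
The set $\mathbf A$ has no countably infinite subset in $N$. Indeed, the terms of a sequence of reals with support $S$ are given by $\BB_S$-measurable functions, while for $a\notin S$, the coordinate $r_a$ is independent of $\BB_S$ and has an atomless distribution. So countable choice fails in $N$.

On the other hand, it follows that in $N$, every well-orderable subset of $\mathbf A^n$ is finite. From a nonempty well-orderable subset of $\kappa\times\mathbf A^{<\omega}$ we can thus select an element by minimizing first the ordinal, then the length, and then the tuple. By Theorem \ref{KW}, every family of nonempty well-orderable sets has a choice function in $N$.
\end{remark}

\section{Ultrafilters}\label{sec:ultra}

So far, $H$ could have been any countable subgroup of $K$. We now use that the homomorphism $h\mapsto\lim_nh(n)$ on $H$ is discontinuous.

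\subsection{Ultrafilters on the natural numbers}

\begin{lemma}\label{no character}
In $N$, there is no group homomorphism $\chi\colon K\to\mathbb Z/2$ with $\chi(h)=\lim_nh(n)$ for all $h\in H$. In particular, every ultrafilter on $\omega$ is principal in $N$.
\end{lemma}
\begin{proof}
Suppose that $\dot\chi$ is a name with support $F$ for such a homomorphism. Let $b\in G\cap\BB_F$ be the Boolean value of the statement that $\dot\chi$ is a homomorphism into $\mathbb Z/2$ that agrees with the limit on $H$ and whose domain is a subgroup of $K$ containing all $\dot R_t$.

Fix a sort that does not occur in $F$. Suppose that $a_1,a_2,a_3$ are distinct elements of this sort, and let $t=\{a_1,a_2,a_3\}$. The Boolean value $\bv{\dot\chi(\dot R_t)=1}$ is in $\BB_{F\cup t}$. Hence it has the form
\[
\varphi\big(x\res F,\ r(a_1),r(a_2),r(a_3),\ R(t)\big)
\]
for a Borel function $\varphi\colon X_F\times K^3\times K\to\mathbb Z/2$. The group $\Gamma_F$ acts transitively on such ordered triples, so the same function $\varphi$ works for all of them.

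For any $h\in H$, there are $a_1,\dots,a_4$ of this sort with $c(\{a_1,\dots,a_4\})=h$. Let $t_i$ be the triple that omits $a_i$. The variables
\[
u=x\res F,\qquad s_i=r(a_i)\quad(i\leq4),\qquad v_i=R(t_i)\quad(i\leq3)
\]
are distributed according to the product measure on $X_F\times K^7$, regardless of $h$. Moreover, $R(t_4)=v+h$, where $v=v_1+v_2+v_3$. Let $\hat s_i$ be the tuple $(s_1,\dots,s_4)$ with $s_i$ omitted. By the choice of $b$, we have
\[
\sum_{i=1}^3\varphi(u,\hat s_i,v_i)+\varphi(u,\hat s_4,v+h)=\lim_nh(n)
\]
almost everywhere on the set where $u\in b$.

Let $h_m$ be the characteristic function of $\omega\setminus m$. Comparing the equations for $h=h_m$ and $h=0$, we obtain
\[
\varphi(u,\hat s_4,v+h_m)\neq\varphi(u,\hat s_4,v)
\]
almost everywhere on $b\times K^3\times K$. However, $h_m$ converges to $0$ in $K$ and translation is continuous in $L^1$. So the measure of the set where these values differ converges to $0$. This contradicts $\mu(b)>0$.

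The limit along a nonprincipal ultrafilter on $\omega$ would be such a homomorphism, which proves the last assertion.
\end{proof}

\subsection{Ultrafilters on arbitrary sets}

We use the following consequence of theorems of Ulam and Scott (see \cite[Chapters 10 and 17]{Jech}). If $V=L$, then no nonzero finite countably additive measure on the power set of an ordinal vanishes on all singletons.

\begin{thm}\label{principal}
In $N$, every ultrafilter on every set is principal.
\end{thm}
\begin{proof}
By Lemma \ref{no character}, an ultrafilter in $N$ contains one piece of each partition of its underlying set that is indexed by $\omega$ and belongs to $N$. Hence all ultrafilters are countably complete in $N$.

Suppose that $U=\dot U^G$ is a nonprincipal ultrafilter on an ordinal $\kappa$ in $N$. Some $b\in G$ forces that $\dot U$ restricts to a nonprincipal ultrafilter of $\mathcal P(\kappa)^V$ that is closed under intersections of $\omega$-sequences from $V$. In $V$, the function
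\[
Z\mapsto\mu(b\wedge\bv{\check Z\in\dot U})
\]
is then a nonzero countably additive measure on $\mathcal P(\kappa)$ that vanishes on singletons. This is impossible.

We now work in $N$. An ultrafilter on ${}^\omega2$ decides the value of each coordinate, so it is principal by countable completeness. Both projections of an ultrafilter on $\kappa\times{}^\omega2$ are therefore principal, and so is the ultrafilter itself. By Theorem \ref{KW}, every set injects into such a product.
\end{proof}

Together with Theorems \ref{HB}, \ref{OE} and \ref{KW}, this proves Theorem \ref{main}.

\section{Questions}

Three problems arise from the proof. Finite supports are essential in Section \ref{sec:orders}, and by Remark \ref{Dedekind} our model fails countable choice, unlike the model of Pincus and Solovay.

\begin{question}
Is the theory in Theorem \ref{main} consistent with dependent choice?
\end{question}

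Our derivation of $\OEP$ from $\HB$ relies on Lemma \ref{key}, which is specific to the model.

\begin{question}
Do $\HB$ and $\KW$ together imply $\OEP$ in $\ZF$?
\end{question}

The obstruction in Lemma \ref{no character} is a system of linear equations over the field with two elements. One can ask whether ultrafilters appear once this obstruction is removed.

\begin{question}
Assume $\ZF+\HB+\OEP+\KW$, and that over every finite field, each linear functional on a subspace of a vector space extends to the whole space. Is there a nonprincipal ultrafilter on $\omega$?
\end{question}

\begin{thebibliography}{EHKN20}

\bibitem[Bla77]{Blass}
A.~Blass, \emph{A model without ultrafilters}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 25 (1977), 329--331.

\bibitem[Bla87]{BlassPI}
A.~Blass, \emph{Prime ideals yield almost maximal ideals}, Fund. Math. 127 (1987), 57--66.

\bibitem[EHKN20]{EHKN}
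D.~M. Evans, J.~Hubi\v cka, M.~Kone\v cn\'y and J.~Ne\v set\v ril, \emph{EPPA for two-graphs and antipodal metric spaces}, Proc. Amer. Math. Soc. 148 (2020), 1901--1915.

\bibitem[FS26]{FS}
A.~Fatalini and L.~Serafin, \emph{Funicular preorders can be prelinearized without nonprincipal ultrafilters over $\mathbb N$}, preprint, arXiv:2602.13819, 2026.

\bibitem[Fef65]{Fef}
S.~Feferman, \emph{Some applications of the notions of forcing and generic sets}, Fund. Math. 56 (1965), 325--345.

\bibitem[FT99]{FT}
U.~Felgner and J.~K. Truss, \emph{The independence of the prime ideal theorem from the order-extension principle}, J. Symbolic Logic 64 (1999), 199--215.

\bibitem[HL71]{HL}
J.~D. Halpern and A.~L\'evy, \emph{The Boolean prime ideal theorem does not imply the axiom of choice}, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII, Part I, Amer. Math. Soc., 1971, 83--134.

\bibitem[HR98]{HR}
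P.~Howard and J.~E. Rubin, \emph{Consequences of the Axiom of Choice}, Math. Surveys Monogr. 59, Amer. Math. Soc., 1998.

\bibitem[HKN22]{HKN}
J.~Hubi\v cka, M.~Kone\v cn\'y and J.~Ne\v set\v ril, \emph{All those EPPA classes (strengthenings of the Herwig--Lascar theorem)}, Trans. Amer. Math. Soc. 375 (2022), 7601--7667.

\bibitem[Jec73]{JechAC}
T.~Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem[Jec03]{Jech}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem[LZ20]{LZ}
P.~B. Larson and J.~Zapletal, \emph{Geometric Set Theory}, Math. Surveys Monogr. 248, Amer. Math. Soc., 2020.

\bibitem[Lux69]{Lux}
W.~A.~J. Luxemburg, \emph{Reduced powers of the real number system and equivalents of the Hahn--Banach extension theorem}, in: Applications of Model Theory to Algebra, Analysis, and Probability, Holt, Rinehart and Winston, 1969, 123--137.

\bibitem[Pin74]{Pincus}
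D.~Pincus, \emph{The strength of the Hahn--Banach theorem}, in: Victoria Symposium on Nonstandard Analysis, Lecture Notes in Math. 369, Springer, 1974, 203--248.

\bibitem[PS77]{PS}
D.~Pincus and R.~M. Solovay, \emph{Definability of measures and ultrafilters}, J. Symbolic Logic 42 (1977), 179--190.

\bibitem[Sie38]{Sier}
W.~Sierpi\'nski, \emph{Fonctions additives non compl\`etement additives et fonctions non mesurables}, Fund. Math. 30 (1938), 96--99.

\end{thebibliography}

\end{document}
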